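\documentclass[12pt]{amsart}
\usepackage{a4wide,amsmath,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rema}[thm]{Remark}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\OO}{\mathcal O}
\newcommand{\NN}{\mathcal N}
\newcommand{\PP}{\mathcal P}
\newcommand{\mm}{\mathfrak m}
\newcommand{\hh}{\mathrm{ht}}
\newcommand{\CT}{\mathrm{CT}}
\newcommand{\hf}{\tfrac12}

\title[Macdonald polynomials for spherical pairs]
{Macdonald polynomials for strongly tempered spherical pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We extend Macdonald's orthogonality theorem to the Rankin-Selberg pairs and to
all the exceptional split strongly tempered spherical pairs listed by Wan and
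Zhang. This gives new families of orthogonal polynomials. One of them is attached
to the $56$-dimensional representation of $E_7$, and its quadratic norms are
explicit products.
\end{abstract}
\maketitle

\section*{Introduction}
The polynomials of Macdonald \cite{M} and Koornwinder \cite{K} interpolate
between the spherical functions of real and of $p$-adic groups. For suitable
parameters they are spherical functions on quantum symmetric spaces, see
\cite{N}, \cite{L} for the zonal case and \cite{OS} for the vector valued case.
Their theory starts from an unusual property of the weight function: if one
orthogonalizes along a \emph{partial} order, then polynomials with incomparable
degrees turn out to be orthogonal as well.

On the $p$-adic side the theory of spherical functions goes well beyond
symmetric spaces. Sakellaridis \cite{Sa} computed unramified spherical functions
on spherical varieties. His formulas resemble those for Hall-Littlewood
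polynomials, with the adjoint representation of the dual group replaced by
another representation. Wan and Zhang \cite{WZ} carried this out for the
strongly tempered pairs without roots of type $N$. Their list of split pairs
consists of the Whittaker and Gan-Gross-Prasad models and of nine exceptional
models, the largest of which lives on $E_7$. If $R$ is the root system of the
dual group and $\Theta$ is the set of weights of the representation, then the
Plancherel density has the evident $q$-deformation
\begin{equation}\label{weight}\tag{$*$}
\Delta=\frac{\prod_{\alpha\in R}(x^\alpha;q)_\infty}
{\prod_{\theta\in\Theta}(tx^\theta;q)_\infty},
\qquad (a;q)_k=\prod_{0\le i<k}(1-aq^i).
\end{equation}
For $\Theta=R$ this is Macdonald's weight function. It is natural to ask whether
his theorem survives for the other $\Theta$.

In this paper we show that it does for all nine exceptional models and for the
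Rankin-Selberg models of $\mathrm{GL}_m\times\mathrm{GL}_n$ ($m>n$). The dominance
order has to be replaced by the order generated by the colours of the model and
the simple roots. The resulting polynomials are eigenfunctions of explicit
$q$-difference operators. They reduce to $q$-Whittaker polynomials at $t=0$, and
to the sums which express the $p$-adic spherical functions at $q=0$. For the six
exceptional models induced from the trilinear $\mathrm{GL}_2$-model we also
evaluate the quadratic norms. Macdonald's argument does not suffice here: for
$E_7$ the eigenvalue of the available difference operator depends on only one
linear function of the degree. Our substitute is an analogue of Whittaker
induction, which lifts orthogonality from a Levi subsystem.

Some special cases are related to earlier work. For the trilinear model we
recover the genus two Macdonald polynomials of Arthamonov and Shakirov \cite{AS},
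with their difference operators. Macdonald functions in several groups of
variables, similar to those for the Rankin-Selberg models, were considered by
Shoji \cite{Sh}. The norm of the constant polynomial is an integral of the type
studied by Gustafson \cite{G} and, for $E_7$, by Okazaki and Smith \cite{OkS}. Our
difference operators have the form of Macdonald's operators \cite{M} and of the
monopole operators of \cite{BFN}. The idea of inserting monomials in them to get
raising operators comes from \cite{KN} and \cite{DK}. We have not found the
polynomials for the nine exceptional models in the literature.

The paper is arranged as follows. The main theorem is stated in \S 1. In \S 2 we
construct the difference operators, and in \S 3 we study the limit in which the
degree tends to infinity along a wall. These are combined in \S 4 into the
induction theorem. The orthogonality relations are proved in \S 5 and the norm
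formula in \S 6.

Three questions are not answered here. We do not decide the orthogonal
Gross-Prasad models, apart from the series $\mathrm{SO}_{2n}\times\mathrm{SO}_3$.
We do not evaluate the norms outside the trilinear family. Finally, we do not have
a quantum group interpretation of the new polynomials in the spirit of \cite{OS}.

\section{Formulation of the main result}

\subsection{Tempered data.}
Let $\Lambda$ be the weight lattice of a root datum, with reduced root system $R$,
positive roots $R^+$, Weyl group $W$ and dominant weights $\Lambda^+$. We write
$(\cdot,\cdot)$ for the pairing between $\Lambda$ and
$V=\mathrm{Hom}(\Lambda,\QQ)$, and we call elements of $V$ coweights. For a simple
root $\alpha$ we put $\lambda_\alpha=(\lambda,\alpha^\vee)$.

Let $\Theta=-\Theta$ be a finite $W$-stable subset of $\Lambda$ such that
$(\theta,\alpha^\vee)\in\{0,\pm1\}$ and $2\theta\ne\alpha$ for all
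$\theta\in\Theta$, $\alpha\in R$. We fix a coweight $\hh$, the height, which is
$1$ on the simple roots and lies in $\hf+\ZZ$ on $\Theta$. Let $\Theta^+$ be the
set of $\theta\in\Theta$ of positive height. The $\theta\in\Theta$ of height $\hf$
are called \emph{colours}. A simple root $\alpha$ is \emph{coloured} if
$\theta_\alpha=1$ for some colour $\theta$, and it is a \emph{Whittaker root}
otherwise. Let $\Pi$ consist of the colours and the Whittaker roots, and put
\[
C=\ZZ_{\ge0}\Pi,\qquad
C^*=\{\omega\in V\,|\,(\pi,\omega)\ge0\ \ \forall\,\pi\in\Pi\}.
\]

\begin{defi}
The datum $(R,\Theta)$ is called tempered if

{\bf (a)} $\Pi$ is linearly independent;

{\bf (b)} the antidominant elements of $\Theta$ have negative height;

{\bf (c)} $C$ contains no nonzero $W$-invariant vector.
\end{defi}

Assume that this is the case. If $\theta$ is a colour with $\theta_\alpha=1$, then
$\alpha-\theta=-s_\alpha\theta$ is a second one. By {\bf (a)} there is at most one
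such pair. Thus every coloured root is a sum of two colours, and $R^+\subset C$.
By {\bf (b)} any $\theta\in\Theta^+$ can be lowered to a colour by subtracting
simple roots, so $\Theta^+\subset C$. We order $\Lambda$ by
\[
\mu\preceq\lambda\quad\Leftrightarrow\quad\lambda-\mu\in C.
\]
Only finitely many $\mu\in\Lambda^+$ lie below a given $\lambda$. Otherwise $C$
would contain a nonzero antidominant vector $\beta$. Its $W$-average lies in
$\beta+\QQ_{\ge0}R^+$, which contradicts {\bf (c)}.

\subsection{The models.}
We consider the following data. The last column gives the group of the
corresponding spherical pair in \cite{WZ}. The datum of type $A_4$ is an
intermediate step towards the one of type $D_5$.
\[
\begin{array}{l|l|l}
R&\Theta=\hbox{weights of}&\hbox{model}\\ \hline
D_n\times A_1\ (n\ge2)&\mathbf{2n}\otimes\mathbf 2&
\mathrm{SO}_{2n}\times\mathrm{SO}_3;\ \mathrm{GSO}_8\times\mathrm{GL}_2\ (n=4)\\
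A_5&\mathbf{20}&\mathrm{GL}_6\\
D_6&\mathbf{32}&\mathrm{GSO}_{12}\\
E_7&\mathbf{56}&E_7\\
B_3\times A_1&\mathbf 8\otimes\mathbf 2&\mathrm{GSp}_6\times\mathrm{GL}_2\\
B_5&\mathbf{32}&\mathrm{GSp}_{10}\\ \hline
A_{m-1}\times A_{n-1}\ (m>n\ge1)&
(\mathbf m\otimes\mathbf n^*)\oplus(\mathbf m^*\otimes\mathbf n)&
\mathrm{GL}_m\times\mathrm{GL}_n\\
A_3\times A_1&(\mathbf 6\otimes\mathbf 2)\oplus\mathbf 4\oplus\mathbf 4^*&
\mathrm{GL}_4\times\mathrm{GL}_2\\
B_3\times C_2&\mathbf 8\otimes\mathbf 4&\mathrm{GSp}_6\times\mathrm{GSp}_4\\
A_4&\mathbf{10}\oplus\mathbf{10}^*&\\
D_5&\mathbf{16}\oplus\mathbf{16}^*&\mathrm{GSO}_{10}
\end{array}
\]
When a pair of dual summands occurs, the centre acts on them by nontrivial
opposite characters, and the height is specified in \S 5. In the other cases
$\Theta\subset\QQ R$, so its heights are determined by $R^+$. The lattice
$\Lambda$ is arbitrary, subject to $\Theta\subset\Lambda$.

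We call the first six rows the \emph{trilinear family}. We shall see that its
members have exactly three coloured simple roots. For $E_7$ these are
$\alpha_2,\alpha_5,\alpha_7$ in Bourbaki's numbering.

\subsection{The polynomials.}
Let $0<q<1$ and $-1<t<1$. Denote by $\chi_\lambda$ the Weyl character of highest
weight $\lambda$, by $\CT$ the constant term, and by $f\mapsto\overline f$ the
substitution $x^\mu\mapsto x^{-\mu}$. With $\Delta$ given by \eqref{weight}, the
formula
\[
\langle f,g\rangle=|W|^{-1}\,\CT\bigl(f\,\overline g\,\Delta\bigr)
\]
defines a scalar product on the real $W$-invariant Laurent polynomials.

\begin{defi}\label{defP}
For $\lambda\in\Lambda^+$, let $P_\lambda$ be the unique polynomial
$\chi_\lambda+\sum_{\mu\prec\lambda}c_{\lambda\mu}\chi_\mu$ which is orthogonal to
all $\chi_\mu$ with $\mu\in\Lambda^+$, $\mu\prec\lambda$. Put
$\NN_\lambda=\langle P_\lambda,P_\lambda\rangle$. We say that $(R,\Theta)$ has the
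Macdonald property if $\langle P_\lambda,P_\mu\rangle=0$ for all $\lambda\ne\mu$.
\end{defi}

We call $\omega\in C^*$ \emph{small} if $(\theta,\omega)\in\{0,\pm1\}$ for all
$\theta\in\Theta$ and one of the following holds.
\begin{itemize}
\item $(\alpha,\omega)\in\{0,\pm1\}$ for all $\alpha\in R$. This is the minuscule
case, and we put $\varepsilon=0$.
\item $\omega=\gamma^\vee$, where $\gamma$ is the highest root of a component of
$R$. This is the adjoint case, and we put $\varepsilon=1$.
\end{itemize}
Let $T_\nu x^\mu=q^{(\mu,\nu)}x^\mu$ for $\nu\in V$. For small $\omega$ we define
\[
D_\omega=\sum_{\nu\in-W\omega}A_\nu\,(T_\nu-\varepsilon),\qquad
A_\nu=\frac{\prod_{\theta\in\Theta:\,(\theta,\nu)=1}(1-tx^\theta)}
{\prod_{\alpha\in R:\,(\alpha,\nu)>0}(x^\alpha;q)_{(\alpha,\nu)}}.
\]
Finally we write $(a,b;q)_\infty=(a;q)_\infty(b;q)_\infty$, and for
$a=(a_1,a_2,a_3)$ with sum $|a|$ we put
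\begin{equation}\label{N}
N(a)=\frac{\prod_{i<j}\bigl(t^2q^{a_i+a_j},t^2q^{a_i+a_j+1};q\bigr)_\infty}
{\bigl(t^4q^{|a|},t^2q^{|a|+1};q\bigr)_\infty
\prod_{i}\bigl(q^{a_i+1},t^2q^{a_i};q\bigr)_\infty}.
\end{equation}

\begin{thm}\label{main}
Let $(R,\Theta)$ be one of the data of \S 1.2.

{\bf (i)} The datum is tempered and has the Macdonald property.

{\bf (ii)} There exist small coweights which are not orthogonal to $R$. The
$P_\lambda$ are joint eigenfunctions of the operators $D_\omega$, $\omega$ small.

{\bf (iii)} In the trilinear family, with coloured simple roots
$\beta_1,\beta_2,\beta_3$, we have
\[
\NN_\lambda=N(\lambda_{\beta_1},\lambda_{\beta_2},\lambda_{\beta_3})
\prod_{\alpha}\frac1{(q^{1+\lambda_\alpha};q)_\infty}
\prod_{\alpha}{}'\frac1{(t^2q^{1+\lambda_\beta+\lambda_\alpha+\lambda_{\beta'}};q)_\infty}.
\]
The first product is over all Whittaker roots. The second is over the Whittaker
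roots which are adjacent to two coloured roots $\beta,\beta'$.
\end{thm}

\begin{rema}
For $E_7$ the coweight $\gamma^\vee$ is small, and $D_{\gamma^\vee}$ has
eigenvalue $q^{-(\lambda,\gamma^\vee)}-1$ on $P_\lambda$. With
$\lambda_i=\lambda_{\alpha_i}$, part {\bf (iii)} reads
\[
\NN_\lambda=\frac{N(\lambda_2,\lambda_5,\lambda_7)}
{\bigl(t^2q^{1+\lambda_2+\lambda_4+\lambda_5},
t^2q^{1+\lambda_5+\lambda_6+\lambda_7};q\bigr)_\infty
\prod_{i=1,3,4,6}(q^{1+\lambda_i};q)_\infty}.
\]
In particular $\NN_0=(q;q)_\infty^{-7}(t^4;q)_\infty^{-1}$.
\end{rema}

We prove {\bf (i)} and {\bf (ii)} in \S 5, and {\bf (iii)} in \S 6.

\section{Difference operators}
Throughout \S\S 2--4, $(R,\Theta)$ is an arbitrary tempered datum.

\subsection{Formal parameters.}
From now on $q$ and $t$ are formal variables. Let $\OO=\QQ[[q^{1/M},t]]$, with $M$
divisible enough for all the powers of $q$ used below to lie in the fraction field
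$\mathbb F$ of $\OO$. Let $\mm$ be the maximal ideal of $\OO$. Then $\Delta$ lies
in the $\mm$-adic completion of $\OO[\Lambda]$, and the $\chi_\lambda$ are
orthonormal modulo $\mm$. Hence $P_\lambda$ is defined and has coefficients in
$\OO$, and $\NN_\lambda$ is a unit.

Nothing is lost in this way. The $\langle\chi_\lambda,\chi_\mu\rangle$ are
holomorphic for $|q|,|t|<1$, and the Gram determinants are positive at the real
points with $q\ge0$. So the formal identities imply the numerical ones by analytic
continuation.

By construction $\langle P_\lambda,P_\mu\rangle=0$ if $\lambda\ne\mu$ are
comparable. The same is true if $\lambda-\mu\notin\ZZ\Pi$, since the exponents of
$\Delta$ lie in $\ZZ\Pi$. The Macdonald property implies
\begin{equation}\label{dualtri}
\langle P_\lambda,\chi_\mu\rangle=0\quad\hbox{unless }\ \mu\succeq\lambda.
\end{equation}
Enlarging $\Lambda$ inside $\Lambda\otimes\QQ$ does not change the $P_\lambda$
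which were already defined.

For $\lambda\in\Lambda$ let $\PP_\lambda$ be the $\mathbb F$-span of the $\chi_\mu$
with $\mu\in\Lambda^+$, $\mu\preceq\lambda$. A $W$-invariant Laurent polynomial
belongs to $\PP_\lambda$ if and only if all its exponents are $\preceq\lambda$.

\subsection{The leading terms of the coefficients.}
Let $\rho$ and $\rho_\Theta$ be the half sums of $R^+$ and of $\Theta^+$, and put
$\eta=\rho-\rho_\Theta$. For simple $\alpha$, the vector
$\rho_\Theta-s_\alpha\rho_\Theta$ is the sum of the colours with
$\theta_\alpha=1$. Hence $\eta_\alpha=1$ if $\alpha$ is a Whittaker root, and
$\eta_\alpha=0$ if $\alpha$ is coloured. In particular $\eta$ is dominant and
$\eta-w\eta\in C$ for all $w\in W$.

Fix a small $\omega$, with stabilizer $W_\omega$. We write each $\nu\in-W\omega$ as
$\nu=-w\omega$, with $w$ of minimal length in $wW_\omega$. Expanding in the
variables $x^{-\pi}$ ($\pi\in\Pi$) gives
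\[
A_\nu=a_\nu\,x^{-m_\nu}\Bigl(1+\sum_{0\ne\beta\in C}c_\beta x^{-\beta}\Bigr),
\]
where, with $r_+=\max(r,0)$,
\begin{equation}\label{m}
m_\nu=\sum_{\alpha\in R^+}(\alpha,\nu)_+\,\alpha
-\sum_{\theta\in\Theta^+}(\theta,\nu)_+\,\theta.
\end{equation}
Let $d_\nu$ be the number of $\theta\in\Theta^+$ with $(\theta,\nu)=1$. Unless
$\nu$ is a positive coroot in the adjoint case, we have $a_\nu=(-1)^{k}t^{d_\nu}$,
where $k$ is $d_\nu$ plus the length of $w$. Note that $m_{-\omega}=0$ and
$a_{-\omega}=1$.

\begin{lem}\label{key}
We have $m_\nu\succeq\eta-w\eta$. The inequality is strict if $(\alpha,\nu)=2$ for
some $\alpha\in R^+$.
\end{lem}
\begin{proof}
Let $I$ be the set of $\alpha\in R^+$ with $w^{-1}\alpha\notin R^+$, and $J$ the
set of $\theta\in\Theta^+$ with $w^{-1}\theta\notin\Theta^+$. Then
$\eta-w\eta=\sum_I\alpha-\sum_J\theta$. Since $w$ is minimal,
$I=\{\alpha\in R^+\,|\,(\alpha,\nu)>0\}$. Since $\omega\in C^*$, the set $J$
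contains all $\theta\in\Theta^+$ with $(\theta,\nu)=1$, and
$(\theta,\nu)\in\{0,1\}$ on $J$. Therefore
\[
m_\nu-(\eta-w\eta)=\sum_{\alpha\in I}\bigl((\alpha,\nu)-1\bigr)\alpha
+\sum_{\theta\in J}\bigl(1-(\theta,\nu)\bigr)\theta\in C.\qedhere
\]
\end{proof}

\subsection{Raising and lowering operators.}
We call a Whittaker root $\alpha$ \emph{removable} if there is a small $\omega$
which is $1$ on $\alpha$ and $0$ on the rest of $\Pi$. In the adjoint case we also
require $\alpha$ to be long. We then let $\xi$ be the fundamental weight attached
to $\alpha$, enlarging $\Lambda$ if necessary. Its stabilizer is $W_\omega$, and
$\xi=\gamma$ in the adjoint case.

In this subsection either $\omega$ and $\xi$ are as just described, or $\omega$ is
any small coweight and $\xi=0$. In both situations $\eta-\xi$ is dominant, so Lemma
\ref{key} gives
\begin{equation}\label{ineq}
m_\nu\succeq\eta-w\eta\succeq\xi-w\xi.
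\end{equation}
Summing over $\nu=-w\omega\in-W\omega$, we define
\[
L=\sum_\nu x^{-w\xi}A_\nu(T_\nu-\varepsilon),\qquad
L^*=\sum_\nu A_\nu\bigl(q^{-(\xi,\omega)}x^{w\xi}T_\nu-\varepsilon x^{-w\xi}\bigr).
\]
For $\xi=0$ both operators are equal to $D_\omega$.

\begin{prop}\label{ops}
{\bf (i)} $L\PP_\lambda\subseteq\PP_{\lambda-\xi}$ and
$L^*\PP_\lambda\subseteq\PP_{\lambda+\xi}$.

{\bf (ii)} $\langle Lf,g\rangle=\langle f,L^*g\rangle$ for all $W$-invariant
Laurent polynomials $f,g$.
\end{prop}
\begin{proof}
{\bf (i)} Let $f$ be $W$-invariant. Then $Lf$ and $L^*f$ are $W$-invariant
rational functions. The denominator of $A_\nu$ divides the Weyl denominator,
except for a factor $1-qx^\beta$ when $\nu=\beta^\vee$ in the adjoint case. This
factor divides $T_\nu x^\mu-x^{s_\beta\mu}$ for every $\mu$, hence it divides
$(T_\nu-1)f$. If $\xi=\gamma$, then $w\xi=-\beta$, and the factor also divides
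\[
\bigl(q^{-2}x^{-\beta}T_\nu-x^\beta\bigr)f
=q^{-2}x^{-\beta}\bigl(T_\nu-q^2x^{2\beta}\bigr)f.
\]
So $Lf$ and $L^*f$ become anti-invariant Laurent polynomials after multiplication
by the Weyl denominator. They are therefore Laurent polynomials themselves.

By \eqref{ineq} all exponents in the expansion of $x^{-w\xi}A_\nu$ are
$\preceq-\xi$. Those of $x^{w\xi}A_\nu$ are $\preceq w\xi\preceq\xi$. In the
adjoint case we also have $-\xi\preceq\xi$. The two inclusions follow.

{\bf (ii)} We have $A_\nu\Delta=T_{\nu/2}B_\nu$, where
\[
B_\nu=\frac{\prod_{\alpha\in R}(q^{|(\alpha,\nu)|/2}x^\alpha;q)_\infty}
{\prod_{\theta\in\Theta}(tq^{|(\theta,\nu)|/2}x^\theta;q)_\infty}
=\overline{B_\nu}.
\]
The constant term is invariant under $T_{-\nu/2}$. Thus for $\zeta\in\Lambda$,
\[
\CT\bigl(x^\zeta A_\nu\Delta\,(T_\nu f)\,\overline g\bigr)
=q^{-(\zeta,\nu)/2}\,
\CT\bigl(x^\zeta B_\nu\,(T_{\nu/2}f)\,\overline{T_{\nu/2}g}\bigr).
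\]
The last constant term is unchanged under $(\zeta,f,g)\mapsto(-\zeta,g,f)$. Taking
$\zeta=-w\xi$, we find that the adjoint of $x^{-w\xi}A_\nu T_\nu$ is
$q^{-(\xi,\omega)}x^{w\xi}A_\nu T_\nu$. In the adjoint case the remaining term
$\sum_\nu x^{-w\xi}A_\nu$ is invariant under $f\mapsto\overline f$. Indeed
$\overline{A_\nu}=A_{-\nu}$, and $\nu\mapsto-\nu$ changes the sign of $w\xi$.
\end{proof}

Take $\xi=0$. Then $D_\omega P_\lambda$ lies in $\PP_\lambda$ and is orthogonal to
$\PP_\mu$ for all $\mu\prec\lambda$. Comparing leading coefficients gives
\begin{equation}\label{eigen}
D_\omega P_\lambda=E_\omega(\lambda)P_\lambda,\qquad
E_\omega(\lambda)=\sum_{\nu:\,m_\nu=0}a_\nu\bigl(q^{(\lambda,\nu)}-\varepsilon\bigr).
\end{equation}
If $\omega$ belongs to a removable root, then only $\nu=-\omega$ contributes, by
\eqref{ineq}.

\begin{rema}
At $t=0$ the $P_\lambda$ are Macdonald's polynomials $P_\lambda(x;q,0)$, since
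these satisfy the conditions of Definition \ref{defP}. At $q=0$, $P_\lambda$ is
proportional to
\[
S_\lambda=\sum_{w\in W}w\Bigl(x^\lambda\,
\frac{\prod_{\theta\in\Theta^+}(1-tx^{-\theta})}
{\prod_{\alpha\in R^+}(1-x^{-\alpha})}\Bigr).
\]
Indeed, the $w$th term has leading exponent $w\lambda-(\eta-w\eta)\preceq\lambda$,
and
\[
\langle S_\lambda,\chi_\mu\rangle=\CT\Bigl(x^\lambda\,\overline{\chi_\mu}
\prod_{R^+}(1-x^\alpha)\prod_{\Theta^+}(1-tx^\theta)^{-1}\Bigr)
\]
vanishes unless $\mu\succeq\lambda$. Sums of this form give the $p$-adic spherical
functions in \cite{Sa} and \cite{WZ}, with $t^{-2}$ the order of the residue
field. So the Macdonald property is elementary at $q=0$.
\end{rema}

\section{The limit to a Levi subsystem}
For $\omega\in C^*$ let $R_\omega$ and $\Theta_\omega$ be the elements of $R$ and
$\Theta$ on which $\omega$ vanishes. We regard $(R_\omega,\Theta_\omega)$ as a
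datum with the same lattice and height, and we mark the objects attached to it by
a prime. Note that $W'=W_\omega$ and $C'\subseteq C$.

\begin{prop}\label{limit}
Suppose that $(R_\omega,\Theta_\omega)$ is tempered and has the Macdonald property.
Let $\xi\in\Lambda^+$ have stabilizer $W'$. Then for $\lambda,\mu\in\Lambda^+$ we
have, $\mm$-adically,
\[
\lim_{k\to\infty}\langle P_{\lambda+k\xi},P_{\mu+k\xi}\rangle
=\delta_{\lambda,\mu}\,\NN'_\lambda.
\]
\end{prop}
\begin{proof}
Write $\Delta=\Delta'\,\Delta^-\,\overline{\Delta^-}$ and $U=\delta^-/\Delta^-$,
where
\[
\Delta^-=\frac{\prod_{(\alpha,\omega)>0}(x^{-\alpha};q)_\infty}
{\prod_{(\theta,\omega)>0}(tx^{-\theta};q)_\infty},\qquad
\delta^-=\prod_{(\alpha,\omega)>0}(1-x^{-\alpha}).
\]
Both $\Delta^-$ and $U$ are $W'$-invariant elements of the completion of
$\OO[\Lambda]$, with exponents in $-C$ and constant term $1$. Fix $r\ge1$, and let
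$U_r$ be a Laurent polynomial with the same properties which is congruent to $U$
modulo $\mm^r$. All congruences below are modulo $\mm^r$.

We have a finite expansion $P'_\lambda U_r=\sum_{\kappa\preceq\lambda}u_\kappa\chi'_\kappa$
with $u_\kappa\in\OO$ and $u_\lambda=1$. For large $k$ all the weights
$\kappa+k\xi$ which occur are dominant, and Weyl's character formula gives
\[
F:=\sum_\kappa u_\kappa\chi_{\kappa+k\xi}
=\sum_{w\in W/W'}w\bigl(x^{k\xi}P'_\lambda U_r/\delta^-\bigr).
\]
Since $U_r\Delta/\delta^-\equiv\Delta'\,\overline{\Delta^-}$, it follows that
\[
\langle F,\chi_\sigma\rangle\equiv
\bigl\langle P'_\lambda,\;x^{-k\xi}\chi_\sigma\Delta^-\bigr\rangle'
\qquad(\sigma\in\Lambda^+).
\]
The second argument is a convergent combination of the $\chi'_\kappa$ with
$\kappa\preceq\sigma-k\xi$, in which $\chi'_{\sigma-k\xi}$ has coefficient $1$. We
apply \eqref{dualtri} to $(R_\omega,\Theta_\omega)$. It shows that
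$\langle F,\chi_\sigma\rangle\equiv0$ unless $\sigma\succeq\lambda+k\xi$, and that
$\langle F,\chi_{\lambda+k\xi}\rangle\equiv\NN'_\lambda$.

Thus $F$ satisfies the conditions which define $P_{\lambda+k\xi}$ modulo $\mm^r$.
Since the Gram matrices are invertible over $\OO$, we get
$F\equiv P_{\lambda+k\xi}$. Hence $\NN_{\lambda+k\xi}\equiv\NN'_\lambda$, and
$\langle P_{\lambda+k\xi},P_{\mu+k\xi}\rangle\equiv0$ unless $\mu\succeq\lambda$.
Interchanging $\lambda$ and $\mu$ completes the proof.
\end{proof}

\section{Whittaker induction}
Let $\alpha$ be a removable Whittaker root, and let $\omega,\xi,L,L^*$ be as in
\S 2.3. For $\mu\in\Lambda$ put
\begin{equation}\label{Z}
Z(\mu)=q^{(\mu,\omega)}\sum_{\nu:\,m_\nu=\xi-w\xi}
a_\nu\bigl(q^{(\mu,\nu)}-\varepsilon\bigr).
\end{equation}
The next lemma does not use the Macdonald property.

\begin{lem}\label{ladder}
For $\lambda\in\Lambda^+$ we have
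\[
L^*P_\lambda=q^{-(\lambda+\xi,\omega)}P_{\lambda+\xi},\qquad
LP_{\lambda+\xi}=q^{-(\lambda+\xi,\omega)}Z(\lambda+\xi)\,P_\lambda.
\]
\end{lem}
\begin{proof}
By Proposition \ref{ops}, $L^*P_\lambda\in\PP_{\lambda+\xi}$. If
$\mu\prec\lambda+\xi$, then $L\chi_\mu$ lies in $\PP_{\mu-\xi}$, which is
orthogonal to $P_\lambda$. Hence $\langle L^*P_\lambda,\chi_\mu\rangle=0$, and
$L^*P_\lambda$ is a multiple of $P_{\lambda+\xi}$. In the same way
$LP_{\lambda+\xi}$ is a multiple of $P_\lambda$. The constants are the
coefficients of the leading monomials. For $L^*$ only the shift $T_{-\omega}$
contributes. For $L$ the contributions come from the $\nu$ with $m_\nu=\xi-w\xi$.
\end{proof}

\begin{thm}\label{induction}
If $(R_\omega,\Theta_\omega)$ is tempered and has the Macdonald property, then
$(R,\Theta)$ has the Macdonald property, and
\begin{equation}\label{normind}
\NN_\lambda=\NN'_\lambda\prod_{k\ge1}Z(\lambda+k\xi)^{-1}.
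\end{equation}
\end{thm}
\begin{proof}
Put $G(\lambda,\mu)=\langle P_\lambda,P_\mu\rangle$. By Lemma \ref{ladder}, the
identity $\langle L^*P_\lambda,P_{\mu+\xi}\rangle=\langle P_\lambda,LP_{\mu+\xi}\rangle$
becomes
\[
Z(\mu+\xi)\,G(\lambda,\mu)=q^{(\mu-\lambda,\omega)}G(\lambda+\xi,\mu+\xi).
\]
Taking $\lambda=\mu$ gives $Z(\mu+\xi)=\NN_{\mu+\xi}/\NN_\mu$. Together with
Proposition \ref{limit} this proves \eqref{normind}. It also shows that
\[
\frac{G(\lambda,\mu)}{\NN_\mu}=q^{k(\mu-\lambda,\omega)}\,
\frac{G(\lambda+k\xi,\mu+k\xi)}{\NN_{\mu+k\xi}}\qquad(k\ge0).
\]
Let $\lambda\ne\mu$. Since $G$ is symmetric we may assume that
$(\mu-\lambda,\omega)\ge0$. The denominators are units, so the right hand side
tends to zero by Proposition \ref{limit}.
\end{proof}

\section{The orthogonality relations}
We first treat four kinds of data directly, and then reach the others by Theorem
\ref{induction}. Coweights are specified on the vectors under discussion, and are
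extended arbitrarily to $\Lambda$. Condition {\bf (b)} is evident in all cases.
Condition {\bf (c)} is automatic if $\Theta\subset\QQ R$. In the other cases the
$W$-invariant vectors in $\QQ\Pi$ form a line, and we verify {\bf (c)} by giving
two elements of $C^*$ with opposite signs on this line.

\subsection{Minuscule coweights.}
Suppose that $\lambda\ne\mu$ and $\langle P_\lambda,P_\mu\rangle\ne0$. Then
$\lambda-\mu\in\ZZ\Pi$, and $E_\omega(\lambda)=E_\omega(\mu)$ for every small
$\omega$. Let $\omega$ be minuscule. If $d_\nu=0$ and $\nu\ne-\omega$, then
$m_\nu\ne0$ by \eqref{m}. So $E_\omega(\lambda)=q^{-(\lambda,\omega)}$ at $t=0$,
and therefore $(\lambda-\mu,\omega)=0$. If the $d_\nu$ with $m_\nu=0$ are
distinct, we even get $(\lambda-\mu,\nu)=0$ for all these $\nu$.

If these equations force $\lambda-\mu$ to be a multiple of one element of $\Pi$,
then $\lambda$ and $\mu$ are comparable, which is a contradiction. This proves the
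Macdonald property in the following cases.

\medskip
{\it The case $D_2\times A_1=A_1^3$.} The roots are $\pm2e_i$ and
$\Theta=\{\pm e_1\pm e_2\pm e_3\}$. The set $\Pi$ consists of the three colours
$\theta_i=e_1+e_2+e_3-2e_i$. The dual basis consists of the small minuscule
coweights $\hf(e_j^*+e_k^*)$, $j\ne k$.

\medskip
{\it The case $A_{m-1}\times A_{n-1}$.} Here $\Theta=\{\pm(e_i-f_j)\}$. Fix any
$a\in\{1,\ldots,m-n\}$, and let $\hh(e_i)=-i$ and $\hh(f_j)=\hf-a-j$. By
decreasing height we get the sequence
\[
e_1,\ldots,e_a,f_1,e_{a+1},f_2,\ldots,f_n,e_{a+n},\ldots,e_m,
\]
and $\Pi$ consists of its consecutive differences. The indicator functions of the
proper initial segments form the dual basis, and they are small and minuscule. For
{\bf (c)} use $e_1^*$ and $-e_m^*$.

\medskip
{\it The case $A_3\times A_1$.} The roots are $e_i-e_j$ and $\pm2f$. With
$\sigma=\hf(e_1+\cdots+e_4)$, the set $\Theta$ consists of the $\pm e_i$ and the
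$e_i+e_j-\sigma\pm f$ ($i<j$). Let $\hh(e_i)=\frac52-i$. All simple roots are
coloured, and the colours are the five independent vectors
\[
e_2,\quad -e_3,\quad e_1+e_4-\sigma+f,\quad e_2+e_3-\sigma+f,\quad
e_1+e_3-\sigma-f.
\]
The first four vectors of the dual basis are
\[
e_1^*+e_2^*,\qquad -e_3^*-e_4^*,\qquad e_1^*+\hf f^*,\qquad -e_4^*+\hf f^*.
\]
They are small and minuscule, and the first two give {\bf (c)}.

\medskip
{\it The case $B_3\times C_2$.} Write $(\pm\pm\pm)$ for the spin weights
$\hf(\pm e_1\pm e_2\pm e_3)$, so that $\Theta=\{(\pm\pm\pm)\pm f_j\}$. The heights
of $e_1,e_2,e_3,f_1,f_2$ are $3,2,1,\frac32,\hf$. The colours are
\begin{gather*}
\pi_1=(++-)-f_1,\qquad\pi_2=(+-+)-f_2,\qquad\pi_3=(+--)+f_2,\\
\pi_4=(-++)+f_2,\qquad\pi_5=(-+-)+f_1.
\end{gather*}
The simple roots are $\pi_2+\pi_3$, $\pi_1+\pi_5$, $\pi_2+\pi_4$, $\pi_2+\pi_5$ and
$\pi_3+\pi_4$. So they are all coloured, and {\bf (a)} holds. The coweight
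$\omega=e_1^*+\hf(f_1^*+f_2^*)$ is dual to $\pi_3$, and it is small and minuscule.
For $-\nu=u+\hf(\epsilon_1f_1^*+\epsilon_2f_2^*)$, formula \eqref{m} gives the
following values of $2\,\hh(m_\nu)$.
\[
\begin{array}{c|cccccc}
\epsilon_1\epsilon_2\,\backslash\,u&e_1^*&e_2^*&e_3^*&-e_3^*&-e_2^*&-e_1^*\\ \hline
++&0&1&2&7&10&17\\
+-&1&0&1&4&7&12\\
-+&4&1&0&1&2&5\\
--&7&2&1&0&1&2
\end{array}
\]
(The first sum in \eqref{m} has height $0,1,3,8,11,15$ according to the column,
plus $0,1,4,6$ according to the row.) Thus $m_\nu=0$ for exactly four $\nu$, and
for these $d_\nu=0,2,4,6$. The four coweights are linearly independent on the
five-dimensional space $\QQ\Pi$, and they all vanish on $\pi_2$. Hence
$\lambda-\mu\in\ZZ\pi_2$.

\subsection{The induced data.}
We use the following observation. Let $\omega$ be $1$ on a simple root $\alpha$ and
$0$ on the other simple roots, with values $0,\pm1$ on $\Theta$. Suppose that
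$(R_\omega,\Theta_\omega)$ is tempered, and that all $\theta\in\Theta$ with
$(\theta,\omega)=1$ have height at least $\frac32$. Then $\Theta$ and
$\Theta_\omega$ have the same colours. Consequently $\alpha$ is not a sum of two
colours, so it is a Whittaker root. Hence $\Pi=\Pi'\cup\{\alpha\}$, condition
{\bf (a)} holds, and $\omega$ vanishes on $\Pi'$.

The standard branching rules give the following instances. The third column
refers to the data of \S 1.2, and the last column is the least height of a
$\theta$ with $(\theta,\omega)=1$.
\[
\begin{array}{l|l|l|c}
R&\omega&(R_\omega,\Theta_\omega)&\hbox{height}\\ \hline
D_n\times A_1\ (n\ge3)&\hbox{vector coweight of }D_n&D_{n-1}\times A_1&n-\frac32\\[2pt]
A_5&\hbox{second fundamental coweight}&D_3\times A_1&\frac32\\[2pt]
D_6&\hbox{half-spin coweight integral on }\Theta&A_5&\frac52\\[2pt]
E_7&\gamma^\vee&D_6&\frac72\\[2pt]
B_3\times A_1&\gamma^\vee\hbox{ of }B_3&D_2\times A_1&\frac32\\[2pt]
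B_5&\gamma^\vee&B_3\times A_1&\frac32\\[2pt]
A_4&\hbox{see below}&A_2\times A_1&\frac32\\[2pt]
D_5&\hbox{see below}&A_4&\frac32
\end{array}
\]
For example, under $A_1\times D_6\subset E_7$ we have
$\mathbf{56}=(\mathbf 2\otimes\mathbf{12})\oplus(\mathbf 1\otimes\mathbf{32})$. The
weights with $(\theta,\gamma^\vee)=1$ are $\gamma/2$ plus the weights of
$\mathbf{12}$, and their least height is $\frac{17}2-5$. The highest weight of this
$\mathbf{32}$ is attached to the node $\alpha_2$. So the next root to be removed is
$\alpha_3$, and the coloured roots of $E_7$ are $\alpha_2,\alpha_5,\alpha_7$.

For $A_4$ we take $\Theta=\{\pm(g_i+g_j)\,|\,i<j\}$ with
$\hh(g_i)=\frac{13}4-i$, and $\omega=\hf(1,1,1,-1,-1)$. Then
$(R_\omega,\Theta_\omega)$ is the datum of \S 5.1 with $(m,n)=(3,2)$, for the
sequence $g_1,-g_5,g_2,-g_4,g_3$. For {\bf (c)} use $\hh$ and
$\hf(1,1,-1,-1,-1)$.

For $D_5$ the set $\Theta$ consists of the vectors
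$\pm\bigl(z+\hf\sum_i\pm e_i\bigr)$, with an even number of minus signs in the
sum. Here $z$ is $W$-invariant, $\hh(e_i)=5-i$ and $\hh(z)=-\hf$. We take
$\omega=\hf\sum_ie_i^*-\frac14z^*$. Then $(R_\omega,\Theta_\omega)$ is the datum of
type $A_4$, with $g_{6-i}=\hf z+\frac14\sum_je_j-e_i$. For {\bf (c)} use $\hh$ and
$\hf(e_1^*+e_2^*+e_3^*+e_4^*-e_5^*)+\frac14z^*$.

In every row $\omega$ is either minuscule, or equal to $\gamma^\vee$ with $\alpha$
long. So $\omega$ is small and $\alpha$ is removable. Theorem
\ref{main}{\bf (i)} now follows from \S 5.1 by repeated use of Theorem
\ref{induction}. Theorem \ref{main}{\bf (ii)} follows from \eqref{eigen} and the
small coweights listed above.

\section{The quadratic norms}

\subsection{The trilinear datum.}
We first prove that $\NN_\lambda=N(\lambda_1,\lambda_2,\lambda_3)$ for $A_1^3$. The
ratios $\NN_\lambda/\NN_0$ could also be extracted from the Pieri rule of
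\cite{AS}. Adding a $W$-invariant vector to $\lambda$ multiplies $P_\lambda$ by a
monomial, so we may assume that $\lambda=\sum_i\lambda_ie_i$. Write $x_i=x^{e_i}$.
For $\omega=\hf(e_1^*+e_2^*)$ we have
\[
D_\omega=\sum_{\epsilon_1,\epsilon_2=\pm1}
\frac{(1-tx_1^{\epsilon_1}x_2^{\epsilon_2}x_3)
(1-tx_1^{\epsilon_1}x_2^{\epsilon_2}x_3^{-1})}
{(1-x_1^{2\epsilon_1})(1-x_2^{2\epsilon_2})}\,
T_{(\epsilon_1e_1^*+\epsilon_2e_2^*)/2}.
\]
Put $X=x^{-\theta_3}$. Modulo $x^{-\theta_1}$, $x^{-\theta_2}$ and $X^2$, the
coefficients for $(\epsilon_1,\epsilon_2)=(-,-)$, $(+,+)$, $(+,-)$, $(-,+)$ are
$1-tX$, $t^2-tX$, $tX$, $tX$. So the eigenvalue is $q^{-s/2}+t^2q^{s/2}$ with
$s=\lambda_1+\lambda_2$. The eigenvalue equation then shows that the coefficient
of $x^{\lambda-\theta_3}$ in $P_\lambda$ is
\[
c(\lambda_1,\lambda_2)=-\frac{t\,(1-q^{\lambda_1})(1-q^{\lambda_2})}
{(1-q)(1-t^2q^{\lambda_1+\lambda_2-1})}.
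\]
Let $\lambda_2\ge1$ and $\mu=\lambda+e_1-\theta_3=\lambda-e_2+e_3$. Comparing the
coefficients of $x^\mu$, we see that $P_\mu$ occurs in $(x_1+x_1^{-1})P_\lambda$
with coefficient
\[
b(\lambda_1,\lambda_2)=c(\lambda_1,\lambda_2)-c(\lambda_1+1,\lambda_2)
=\frac{tq^{\lambda_1}(1-q^{\lambda_2})(1-t^2q^{\lambda_2-1})}
{(1-t^2q^{\lambda_1+\lambda_2-1})(1-t^2q^{\lambda_1+\lambda_2})}.
\]
By symmetry $P_\lambda$ occurs in $(x_1+x_1^{-1})P_\mu$ with coefficient
$b(\lambda_1,\lambda_3+1)$. Multiplication by $x_1+x_1^{-1}$ is self-adjoint, so
\[
\frac{\NN_\lambda}{\NN_\mu}=\frac{b(\lambda_1,\lambda_2)}{b(\lambda_1,\lambda_3+1)}
=\frac{N(\lambda)}{N(\mu)}.
\]
Permuting the indices, we conclude that $\NN_\lambda/N(\lambda)$ depends only on
$|\lambda|$.

If $\mu\in\Lambda^+$ and $\mu\preceq ne_1$, then $\mu_2+\mu_3\le0$. So
$p_n=P_{ne_1}$ depends only on $x_1$. On such functions $D_\omega$ acts as
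\[
\sum_{\epsilon=\pm1}\frac{1-t^2x_1^{2\epsilon}}{1-x_1^{2\epsilon}}\,T_{\epsilon e_1^*/2}.
\]
Its monic eigenfunctions are the continuous $q$-ultraspherical polynomials with
parameter $t^2$. They satisfy (see \cite[\S 7.4]{GR} or \cite[\S 2]{AS})
\[
(x_1+x_1^{-1})p_n=p_{n+1}
+\frac{(1-q^n)(1-t^4q^{n-1})}{(1-t^2q^{n-1})(1-t^2q^n)}\,p_{n-1}.
\]
The last coefficient is equal to $\NN_{ne_1}/\NN_{(n-1)e_1}$ by self-adjointness,
and to $N(n,0,0)/N(n-1,0,0)$ by \eqref{N}. Hence $\NN_\lambda/N(\lambda)$ is
constant.

Finally we apply Proposition \ref{limit} with $\omega=\hh$ and
$\xi=e_1+e_2+e_3$, so that $R_\omega=\Theta_\omega=\emptyset$. It gives
$\NN_{k\xi}\to1$. Since also $N(k,k,k)\to1$, the constant is $1$.

\subsection{The induction step.}
In view of \eqref{normind} and \S 6.1, the following lemma completes the proof of
Theorem \ref{main}{\bf (iii)}.

\begin{lem}
Consider one of the first six rows of the table in \S 5.2, and let $\alpha$ be the
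removed root. Then $\alpha$ has either no coloured neighbour, or two coloured
neighbours $\beta,\beta'$. Accordingly,
\[
Z(\mu)=1-q^{\mu_\alpha}\qquad\hbox{or}\qquad
Z(\mu)=(1-q^{\mu_\alpha})(1-t^2q^{\mu_\beta+\mu_\alpha+\mu_{\beta'}}).
\]
\end{lem}
\begin{proof}
Suppose that $m_\nu=\xi-w\xi$. By \eqref{ineq}, $w$ fixes $\eta-\xi$, so $w$ is a
product of reflections in $\alpha$ and in coloured roots. Since $w$ is minimal in
$wW_\omega$, it lies in the Weyl group of the component of $\alpha$ in the
subdiagram formed by these roots.

For $D_n\times A_1$ ($n\ge4$), $D_6$ and $E_7$ this component is $\{\alpha\}$. Both
$w=1$ and $w=s_\alpha$ contribute to \eqref{Z}, with $a_\nu=1$ and $a_\nu=-1$. The
terms with $\varepsilon$ cancel, and $Z(\mu)=1-q^{\mu_\alpha}$.

For $D_3\times A_1$ write $\Theta=\{\pm f_j\pm e\}$, where $f_1,f_2,e,f_3$ have
heights $2,1,\hf,0$. Then $\xi=f_1$ and $\alpha=f_1-f_2$. If $w\xi=\pm f_j$, then
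$\nu=\mp f_j^*$. By \eqref{m} the equality $m_\nu=\xi-w\xi$ holds for
$w\xi=f_1,f_2,-f_2,-f_1$, with $a_\nu=1,-1,-t^2,t^2$, and it fails for
$w\xi=\pm f_3$. With $\mu_j=(\mu,f_j^*)$ we obtain
\[
Z(\mu)=1-q^{\mu_1-\mu_2}-t^2q^{\mu_1+\mu_2}+t^2q^{2\mu_1}
=(1-q^{\mu_1-\mu_2})(1-t^2q^{\mu_1+\mu_2}),
\]
which is the second formula.

For $A_5$ and $B_5$ we have $\alpha=\alpha_2$, and the component is
$\{\alpha_1,\alpha_2,\alpha_3\}$. The roots and weights orthogonal to the fourth
fundamental coweight form a datum of type $D_3\times A_1$. Since $w$ fixes this
coweight, the sets $I$ and $J$ in the proof of Lemma \ref{key} lie in that datum.
So $m_\nu$ and $a_\nu$ are the same as for $D_3\times A_1$. The four values of
$a_\nu$ add up to zero, so the terms with $\varepsilon$ cancel, and $Z(\mu)$ is
given by the same formula.

For $B_3\times A_1$ we have $\xi=\gamma=e_1+e_2$, $\alpha=e_2-e_3$ and
$\nu=-(w\gamma)^\vee$. Negative roots $w\gamma$ do not contribute, by the strict
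inequality in Lemma \ref{key}. For the positive ones \eqref{m} gives
\[
\begin{array}{c|cccccc}
w\gamma&e_1+e_2&e_1+e_3&e_2+e_3&e_1-e_3&e_2-e_3&e_1-e_2\\ \hline
\hh(m_\nu)&0&1&5/2&7/2&4&11/2\\
\hh(\gamma-w\gamma)&0&1&2&3&4&4
\end{array}
\]
So the contributions come from $w\gamma=\gamma,\ \gamma-\alpha,\ \alpha$, with
$a_\nu=1,-1,-t^2$. Putting $\ell=(\mu,\gamma^\vee)$, we get
\[
Z(\mu)=q^{\ell}\Bigl((q^{-\ell}-1)-(q^{\mu_\alpha-\ell}-1)-t^2(q^{-\mu_\alpha}-1)\Bigr)
=(1-q^{\mu_\alpha})(1-t^2q^{\ell-\mu_\alpha}).
\]
Since $\gamma^\vee=\beta^\vee+2\alpha^\vee+\beta'^\vee$, this is again the second
formula.
\end{proof}

\end{document}
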